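\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Square-Root Law for the Minimum Age of Incorrect Information over a Channel with Random Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a slotted-time system in which a transmitter reports a dynamic source over an error-free channel with random delay, and performance is measured by the Age of Incorrect Information (AoII). Earlier solutions fix the receiver's estimator and optimize the transmission times. We optimize over all causal transmitters and receivers. Let $p$ bound the probability that the source changes in a slot, and let $n$ bound the delay $T$. For every finite Markov source and every delay distribution, we prove that the minimum AoII is $\sqrt2\,\kappa\sum_{x\ne y}\pi_x\sqrt{P_{xy}}+O(pn+p^{1/3})$, where $P$ and $\pi$ are the transition matrix and stationary law of the source and $\kappa$ is an explicit constant of the channel alone. When the mean delay is of order $n$, this formula is asymptotically exact for $n^{-3}\ll p\ll n^{-1}$, and in this range holding the last update loses an unbounded factor. The proof shows that, over any channel, the best receiver's AoII is given up to $O(p^{1/3})$ by a function of its posterior that is governed by the R\'enyi entropy of order $1/2$. We also find the scope of the usual policy, which transmits whenever the held estimate is wrong. It is asymptotically optimal among all codes for $p\ll n^{-3}$. If the receiver must hold the last update, it is exactly optimal for every source, Markov or not, once $p\,\E[T^2]/\E[T]\le1/13$. This condition is tight up to the constant.
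\end{abstract}

\section{Introduction}
A monitoring system is useful to the extent that its receiver knows the present state of the source. The Age of Information~\cite{kaul} measures how old the receiver's data are, but it charges for old data even when they are still right. The Age of Incorrect Information (AoII)~\cite{maatouk} instead counts the time since the receiver was last right. Since AoII depends on the estimate, three decisions affect it: when to transmit, what to transmit, and what to estimate. The basic question about the metric is how small these decisions can make it for a given source and channel.

Most work on AoII concerns the first decision. For a channel with random delay, the authors of~\cite{kam} compare sampling policies numerically. Chen and Ephremides~\cite{chen} treat a symmetric binary Markov source with a receiver that holds the last update. They prove that transmitting whenever the estimate is wrong is optimal, under a condition that they check numerically. Preemption is added in~\cite{preempt}. More recent work allows general Markov sources. In~\cite{dual}, multi-threshold policies are optimized under phase-type delay, and~\cite{harq} studies hybrid ARQ. The pull-based systems of~\cite{pull,zanni} use the maximum a posteriori estimator, and~\cite{structured} designs estimators for the related metric of binary freshness. To our knowledge, none of these works optimizes the estimator for AoII. Joint optimization is a decentralized problem, because the timing of an update and even its absence carry information. The classical solutions of such problems~\cite{lipsa,nayyar} use a per-slot distortion, a symmetric source, and a channel without random delay.

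We study the joint problem on the channel of~\cite{chen}, using several ideas from elsewhere. When the source is frozen, the receiver faces the broadcast scheduling problem of Ammar and Wong~\cite{ammar}, to whom the square-root allocation rule is due. The link between guessing and R\'enyi entropy is due to Ar{\i}kan~\cite{arikan}, and randomized guessing is treated in~\cite{botnets}. Concave functions of the posterior are taken as freshness metrics in~\cite{uoi,cocco}, whereas here such a function is derived from AoII. Finally, our channel constant is the value of a waiting problem of the kind introduced in~\cite{sun}.

Our contributions are the following. 1) We give a formula for the minimum AoII over all causal codes, with an error bound that holds for every finite Markov source and every bounded delay distribution (Theorem~\ref{thm-main}). The formula is the product of a source term and a channel term. 2) We characterize the optimal receiver for an arbitrary observation process (Theorem~\ref{thm-receiver}). 3) We prove that the policy of~\cite{chen} is exactly optimal, under the receiver of~\cite{chen}, for every sufficiently slow source on any countable alphabet. The slowness condition is tight up to an absolute constant (Theorem~\ref{thm-hold}). 4) We locate the scale at which that receiver stops being optimal, and we show that it then loses an unbounded factor (Theorem~\ref{thm-veryslow} and Corollary~\ref{cor-regimes}).

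Section~\ref{sec-system} sets up the problem. Section~\ref{sec-threshold} analyzes the threshold policy. Section~\ref{sec-receiver} optimizes the receiver, and Section~\ref{sec-code} then optimizes the transmitter. Section~\ref{sec-examples} works out two examples. The proofs are in the appendices.

\section{System Overview}\label{sec-system}
\subsection{System Model}
The source $X_0,X_1,\dots$ takes values in a countable set $\mathcal X$. We say that it \emph{changes} at slot $k$ if $X_k\ne X_{k-1}$. For $0<p\le1$, we call it \emph{$p$-slow} if
\[
\Pr(X_{k+1}\ne X_k\mid X_0,\dots,X_k)\le p\qquad\text{for all }k.
\]
By a \emph{Markov source} we mean a stationary Markov chain on $N<\infty$ symbols with transition matrix $P$ and marginal law $\pi$. In that case we take $p=\max_x(1-P_{xx})$.

The channel carries one update at a time and allows no preemption. An update sent in slot $k$ is delivered in slot $k+T$. The receiver can use it in that slot, and the channel is idle again in that slot. The delays are independent copies of a random variable $T\in\{1,\dots,n\}$ and are independent of the source. Deliveries are acknowledged at once. This is the channel of~\cite[Assumption 1]{chen} with $t_{max}=n$. We write
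\[
F(u)\triangleq\Pr(T>u),\qquad \mu\triangleq\E[T],\qquad \nu\triangleq\E[T^2],\qquad \eps\triangleq pn .
\]
In particular, $F(u)=1$ for all integers $u\le0$.

\begin{definition}[Code]
A code consists of a transmitter and a receiver that share an independent random seed. In each idle slot, the transmitter decides whether to send an update and what it contains. It may use the source up to that slot and all past acknowledgments, and the content is unrestricted. The receiver forms its estimate $\hat X_k$ from $X_0$ and from the contents and delivery slots of the updates delivered up to slot $k$.
\end{definition}

\begin{definition}[Basic code]
A code is basic if every update is the current source symbol and the receiver holds the last delivered symbol, starting from $X_0$.
\end{definition}

The policies considered in~\cite{chen} are basic codes.

\subsection{Age of Incorrect Information}
We use the linear AoII, which is defined by $\Delta_{-1}=0$ and
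\[
\Delta_k=\one\{X_k\ne\hat X_k\}\,(\Delta_{k-1}+1).
\]
A run of $t$ wrong estimates therefore has total cost $g(t)\triangleq t(t+1)/2$. We put $\gamma\triangleq\E[g(T)]=(\nu+\mu)/2$.

\subsection{Problem Formulation}
The expected AoII of a code is
\[
J\triangleq\limsup_{K\to\infty}\frac1K\sum_{k=0}^{K-1}\E[\Delta_k].
\]
Our goal is to find $J^*$, the infimum of $J$ over all codes. Throughout, $C$ denotes a finite constant that depends only on the alphabet size $N$ and may change from line to line.

\section{Threshold Policy Analysis}\label{sec-threshold}
We begin with the policy found in~\cite{chen}, which serves as the benchmark for the later sections.

\begin{definition}[Threshold policy]
The threshold policy $\phi$ is the basic code that transmits exactly when the channel is idle and $\Delta_k\ge1$.
\end{definition}

\subsection{Optimality among Basic Codes}
The policy $\phi$ uses no model of the source. The next theorem shows that, among basic codes, no model is needed as long as the source is slow.

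\begin{theorem}\label{thm-hold}
Let $\rho\triangleq p\nu/\mu$.
\begin{enumerate}
\item If $\rho\le1/13$, then $\phi$ minimizes $J$ among basic codes for every $p$-slow source.
\item If $\rho>6$, then there is a $p$-slow source on three symbols for which it does not.
\end{enumerate}
\end{theorem}
\begin{proof}
We couple a system that transmits at once with one that waits a slot. The second copies the first with a lag of one slot, unless the source changes in one of two particular slots of a transmission. Appendix~\ref{pf-hold} contains the full argument.
\end{proof}

\begin{remark}
The first part requires no symmetry, stationarity, or Markov property. Its constant depends on neither the alphabet nor $n$. Since $\rho\le\eps$, it applies whenever $\eps\le1/13$.
\end{remark}

\subsection{Expected AoII}
We next compare $\phi$ with arbitrary codes. For a Markov source, let $\lambda\triangleq\Pr(X_1\ne X_0)$.

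\begin{theorem}\label{thm-veryslow}
For a Markov source with $\eps<1$,
\[
(1-3\eps)\lambda\gamma\le J(\phi)\le\frac{\lambda\gamma}{(1-\eps)^3}
\qquad\text{and}\qquad
J^*\ge\frac{(1-\eps)\lambda\gamma}{1+pn^3}.
\]
\end{theorem}
\begin{proof}
To shorten an error before the news of a change arrives, the receiver must leave the old symbol. It then risks an error when no change has occurred. Appendix~\ref{pf-veryslow} makes this trade-off precise.
\end{proof}

Thus $\phi$ is asymptotically optimal among all codes when $pn^3\to0$. The next two sections show that this scale is exact.

\section{Optimal Receiver}\label{sec-receiver}
In this section $|\mathcal X|=N<\infty$. A single correct estimate resets AoII, so the receiver may gain by showing an unlikely symbol from time to time. We first quantify this gain for a source that does not move.

\subsection{The Static Problem}
For a word $\omega\in\mathcal X^\ell$ and a symbol $y$, let $\Gamma(\omega,y)$ be the number of nonempty intervals of positions in which $y$ does not occur. This is the total AoII, counted from zero, of the estimates $\omega$ against the constant source $y$. Let $e(\omega,y)$ be the last of these AoII values, that is, the length of the longest suffix without $y$. For a nonnegative vector $m=(m_y)$, define
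\[
M_\ell(m)\triangleq\min_{\omega\in\mathcal X^\ell}\sum_ym_y\Gamma(\omega,y),\qquad
\Phi(m)\triangleq\lim_{\ell\to\infty}\frac{M_\ell(m)}{\ell}=\sup_{\ell\ge1}\frac{M_\ell(m)}{\ell}.
\]
The limit exists and equals the supremum because $M_{\ell+\ell'}\ge M_\ell+M_{\ell'}$. For a probability vector $q$, let
\[
\Lambda(q)\triangleq\Big(\sum_y\sqrt{q_y}\Big)^2-1=\exp\big(H_{1/2}(q)\big)-1,
\]
where $H_{1/2}$ is the R\'enyi entropy of order $1/2$.

\begin{lemma}\label{lem-static}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item It is nondecreasing, concave, and homogeneous of degree one.
\item For a probability vector $q$, we have $\Lambda(q)/2\le\Phi(q)\le\Lambda(q)\le N-1$.
\item For every $m\ge0$ and every symbol $x$,
\[
\sum_{y\ne x}\Big(\sqrt{2m_xm_y}-\frac{m_y}2\Big)\le\Phi(m)\le\sum_{y\ne x}\Big(\sqrt{2m_xm_y}+Nm_y\Big).
\]
\item For a probability vector $q$ and $\ell\ge1$, we have $M_\ell(q)\ge\ell\Phi(q)-6N^2$. Moreover, some word $\omega_q$ of length $\ell+N$ begins with all $N$ symbols and satisfies
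\[
\sum_yq_y\Gamma(\omega_q,y)\le\ell\Phi(q)+3N^2,\qquad\sum_yq_y\,e(\omega_q,y)\le3N.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Property 2 is the classical square-root bound~\cite{ammar,botnets}. The upper bound in property 3 comes from showing $x$ by default and probing each other symbol $y$ about once in $\sqrt{2m_x/m_y}$ slots. All four properties are proved in Appendix~\ref{pf-static}.
\end{proof}

\subsection{Removing the Age}
Now let $(\mathcal Y_k)$ be the increasing information of a receiver. We assume that it is not affected by the estimates and that
\begin{equation}\label{eq-causal}
\Pr(X_{k+1}\ne X_k\mid X_0,\dots,X_k,\mathcal Y_k)\le p .
\end{equation}
Every transmitter on our channel produces such information from a $p$-slow source. Let $q_k$ be the law of $X_k$ given $\mathcal Y_k$, and define
\[
\Theta\triangleq\limsup_{K\to\infty}\frac1K\sum_{k=0}^{K-1}\E[\Phi(q_k)].
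\]

\begin{theorem}\label{thm-receiver}
Under \eqref{eq-causal}, every receiver has $J\ge\Theta-Cp^{1/3}$, and some receiver has $J\le\Theta+Cp^{1/3}$.
\end{theorem}
\begin{proof}
We cut time into windows of about $p^{-1/3}$ slots and solve the static problem in each. The details are in Appendix~\ref{pf-receiver}.
\end{proof}

\begin{remark}
Theorem~\ref{thm-receiver} does not use the delay model or require $\eps$ to be small. It applies equally to noisy channels, channels without feedback, and pull-based sampling. Up to the stated error, the receiver needs only the posterior of the source and no belief about the age. Up to the same error, its AoII lies between one half of the time average of $\E[\Lambda(q_k)]$ and that average.
\end{remark}

\section{Optimal Code}\label{sec-code}
It remains to find the transmitter that minimizes $\Theta$. We call an update a \emph{heartbeat} if the source has not changed since the previous update was sent. Heartbeats are useless to a receiver that holds its estimate. A probing receiver can use them, because they rule out recent changes and let it probe less often.

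\subsection{The Channel Constant}
\begin{definition}[Heartbeat transmitter]
Let $w$ be a function on $\{1,\dots,n\}$. The transmitter $H_w$ sends the current symbol and a time stamp in slot $0$. It does the same in a later idle slot if the source has changed since the previous update was sent, or if $w(z)$ slots have passed since the last delivery, where $z$ is the delay of that delivery. The transmitter $H_\infty$ omits the second rule.
\end{definition}

Suppose that an update with delay $z$ is delivered in slot $D$ and that a heartbeat is due in slot $D+w$. A change at slot $D+j$, where $j\ge1-z$, leads to a transmission in slot $D+\min\{j^+,w\}$. Summing over $j$ the probability that nothing more is delivered by slot $D+u$ gives
\begin{equation}\label{eq-b}
b_{z,w}(u)\triangleq\sum_{j=1-z}^{u}F\big(u-\min\{j^+,w\}\big),\qquad u\ge0 .
\end{equation}
Without a change, the same silence has probability $F(u-w)$. When this is positive, we put $a_{z,w}(u)\triangleq b_{z,w}(u)/F(u-w)$. If the delivered symbol was $x$, the posterior probability of $y\ne x$ is about $P_{xy}a_{z,w}(u)$. In view of Lemma~\ref{lem-static}, we define the cycle cost
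\[
c(z,w)\triangleq\sum_{u\ge0}\sqrt{F(u-w)\,b_{z,w}(u)}=\E\Bigg[\sum_{u=0}^{w+T-1}\sqrt{a_{z,w}(u)}\Bigg]
\]
and the channel constant
\begin{equation}\label{eq-kappa}
\kappa\triangleq\min\Bigg\{\sqrt\mu,\ \min_{w:\{1,\dots,n\}\to\{0,\dots,n\}}\frac{\E[c(T,w(T))]}{\mu+\E[w(T)]}\Bigg\}.
\end{equation}
The inner minimum is the zero of the decreasing function $t\mapsto\E[\min_{0\le w\le n}\{c(T,w)-t(w+\mu)\}]$, so bisection finds it.

\begin{lemma}\label{lem-kappa}
Let $1\le z\le n$ and $h(z)\triangleq\inf_{w\ge0}\{c(z,w)-\kappa(w+\mu)\}$, where $w$ ranges over the integers.
\begin{enumerate}
\item Whenever $F(u-w)>0$, we have $(\mu/n)\min\{u+1,n\}\le a_{z,w}(u)\le2n$.
\item We have $\E[h(T)]\ge0$ and $|h(z)|\le2n^{3/2}$.
\item We have $2\mu/(3\sqrt n)\le\kappa\le\sqrt\mu$. If $T=n$ almost surely, then $\kappa=\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
These follow from \eqref{eq-b} by direct estimates, which are given in Appendix~\ref{pf-kappa}.
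\end{proof}

\subsection{The Square-Root Law}
For a Markov source, define
\[
S_x\triangleq\sum_{y\ne x}\sqrt{P_{xy}},\qquad S\triangleq\sum_x\pi_xS_x .
\]

\begin{theorem}[Square-root law]\label{thm-main}
For every Markov source on $N$ symbols and every delay distribution on $\{1,\dots,n\}$,
\[
\big|J^*-\sqrt2\,\kappa S\big|\le C\big(pn+p^{1/3}\big).
\]
Within this error, $J^*$ is attained by the receiver of Theorem~\ref{thm-receiver} together with $H_\infty$ if $\kappa=\sqrt\mu$, and together with $H_w$ for a minimizer $w$ in \eqref{eq-kappa} otherwise. Within the same error, the minimum over codes that send no heartbeats is $\sqrt{2\mu}\,S$.
\end{theorem}
\begin{proof}
For the converse, we run an arbitrary transmitter on a frozen source. No form of signaling makes silence after a change less likely than the corresponding term of \eqref{eq-b}. For achievability, we show that heartbeat transmitters meet this bound. Both parts are proved in Appendix~\ref{pf-main}.
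\end{proof}

The source and the channel separate in this formula. In particular, the transmitter is designed from the delay distribution alone. Combining the theorems gives the following picture.

\begin{corollary}\label{cor-regimes}
Fix $\theta>0$ and an irreducible generator $Q$ on $N\ge2$ symbols with largest exit rate $1$. Let $P=I+pQ$, and let $p$ and the delay distribution vary with $\mu\ge\theta n$ and $pn\to0$. Then $\phi$ is eventually optimal among basic codes, and $J(\phi)\sim\lambda\gamma$. Moreover, the following hold.
\begin{enumerate}
\item If $pn^3\to0$, then $J^*\sim\lambda\gamma$.
\item If $pn^3$ stays bounded, then so does $J(\phi)/J^*$.
\item If $pn^3\to\infty$, then $J^*\sim\sqrt2\,\kappa S$, and $J(\phi)/J^*$ is of order $\sqrt{pn^3}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Everything except the last item follows from Theorems~\ref{thm-hold} and~\ref{thm-veryslow}. By Lemma~\ref{lem-kappa}, $\kappa S$ is of order $\sqrt{pn}$. The relative error in Theorem~\ref{thm-main} is therefore $O\big(\sqrt{pn}+(pn^3)^{-1/6}\big)$. Finally, $\lambda\gamma$ is of order $pn^2$.
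\end{proof}

\section{Examples}\label{sec-examples}
Both examples use the symmetric binary source of~\cite{chen}, for which $\lambda=p$ and $S=\sqrt p$.

\paragraph{The effect of probing}
Let $T=n$ and $p=n^{-3/2}$. As $n\to\infty$, the best basic code has $J\sim pn^2/2=\sqrt n/2$, which diverges. In contrast, $J^*\sim\sqrt{2pn}=\sqrt2\,n^{-1/4}$ tends to zero. No heartbeats are needed here, since $\kappa=\sqrt\mu$.

\paragraph{The effect of heartbeats}
Let $T=n$ with a fixed probability $\theta\in(0,1)$ and $T=1$ otherwise. Take the constant wait $w=\lceil\theta^{1/3}n\rceil$. For $1\le u<w$,
\[
\E[b_{T,w}(u)]=\mu F(u)+\sum_{i=0}^{u-1}F(i)\le2+2\theta w .
\]
In $c(z,w)$, the term $u=0$ is at most $\sqrt n$, and the terms $u\ge w$ sum to at most $\mu\sqrt{2n}$. Hence
\[
\kappa\le\sqrt{2+2\theta w}+\frac{\sqrt n+\mu\sqrt{2n}}{w},
\qquad\text{so}\qquad
\limsup_{n\to\infty}\frac{\kappa}{\sqrt\mu}\le2\sqrt2\,\theta^{1/6}.
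\]
Take $p=n^{-2}$, let $n\to\infty$, and then let $\theta\to0$. By Theorem~\ref{thm-main}, forbidding heartbeats loses an unbounded factor, even with the best receiver.

\section{Conclusion}
We studied the minimum AoII over all causal codes on a channel with random delay. When the mean delay is of order $n$, the threshold policy is asymptotically optimal for $p\ll n^{-3}$. For $n^{-3}\ll p\ll n^{-1}$, it is still exactly optimal for a receiver that must hold its estimate. The true minimum in that range is much smaller and follows a square-root law, attained by probing and, on some channels, by heartbeats. AoII thus rewards estimates that the receiver believes to be wrong. An application that cannot tolerate such estimates should impose holding as a constraint, and Theorem~\ref{thm-hold} then applies. We have not found the leading constant when $pn^3$ is of order one. When $pn$ is not small, Theorem~\ref{thm-receiver} still applies, but we have no closed form for the best transmitter.

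\appendices

\section{Proof of Theorem~\ref{thm-hold}}\label{pf-hold}
Put $\beta\triangleq p\mu$ and, when $\beta<1$, $\alpha\triangleq1/(1-\beta)$. Note that $\beta\le\rho$ and $p\nu=\rho\mu$.

\subsection{A coupling}
Fix a starting slot, relabel it $0$, and condition on the history up to it. The source remains $p$-slow. Attach an independent copy $T_s$ of $T$ to each slot $s\ge0$. Let $s(k)$ be the last change in $(0,k]$, with $s(k)=0$ if there is none. We drive several systems by the same source, and we give an update sent in slot $k$ the delay $T_{s(k)}$.

Under $\phi$, a change separates any two transmissions, so a system uses each $T_s$ at most once. The index that it uses next is determined by the source path and by the delays that it has already used. Given the source path, its successive delays are therefore independent copies of $T$. Thus each system has the correct law.

Define the \emph{backlog} $U_k$ of a system as the time left until the update in flight is delivered, plus $T_{s(k)}$ if $X_k$ differs from the last symbol sent. If nothing has been sent, the initial estimate counts as the last symbol sent. Starting a transmission under $\phi$ leaves $U_k$ unchanged. We have $U_k\le2n$, and $U_k=0$ exactly when the channel is idle and the estimate is correct. If $\xi_k$ indicates a change at slot $k$, then under $\phi$
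\begin{equation}\label{eq-backlog}
U_{k+1}\le(U_k-1)^++\xi_{k+1}T_{k+1}.
\end{equation}

\begin{lemma}\label{lem-busy}
Let $\beta<1$, and let two coupled systems follow $\phi$ from a stopping time $k$ on. Suppose that both backlogs at $k$ are at most an integer $v\ge1$ and that the first system has $\Delta_{k-1}\le\delta$, where $v$ and $\delta$ are known at $k$. Then both backlogs vanish at some slot $k+R$, after which the systems coincide. Given the past at $k$, the AoII of the first system satisfies
\[
\E\Bigg[\sum_{j=0}^{R-1}\Delta_{k+j}\Bigg]\le\Psi(\delta,v)\triangleq\alpha\Big(\delta+\frac12\Big)v+\frac{\alpha^2v^2}2+\frac{\alpha^3p\nu v}2 .
\]
\end{lemma}
\begin{proof}
Let $W_0=v$ and $W_{j+1}=W_j-1+\xi_{k+j+1}T_{k+j+1}$, and let $R$ be the first $j$ with $W_j=0$. By \eqref{eq-backlog}, $W_j$ dominates both backlogs for $j\le R$. On $\{j<R\}$, the conditional drift of $W_j$ is at most $-(1-\beta)$. Hence $\E[R]\le\alpha v$, and the conditional mean of $R-j$ is at most $\alpha W_j$.

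On the same event, the conditional drift of $W_j^2$ is at most $-2(1-\beta)W_j+(1-2\beta+p\nu)$. The last bracket is positive because $\nu\ge\mu$. Summing up to $\min\{R,K\}$ and letting $K\to\infty$ gives
\[
\E\Bigg[\sum_{j<R}W_j\Bigg]\le\frac\alpha2\big(v^2+(1-2\beta+p\nu)\alpha v\big).
\]
Since $g(R)=\sum_{j<R}(R-j)$ and $(1-2\beta)\alpha^2\le1$, it follows that $\E[g(R)]\le(\alpha^2v^2+\alpha v+\alpha^3p\nu v)/2$. Finally, $\sum_{j<R}\Delta_{k+j}\le\delta R+g(R)$.
\end{proof}

\subsection{Waiting one slot does not help}
\begin{lemma}\label{lem-onestep}
Let $\rho\le1/13$. Suppose that the channel is idle in slot $0$ and that the AoII is $\Delta\ge1$. Let system $A$ follow $\phi$, and let system $B$ stay idle in slot $0$ and then follow $\phi$. Then $\E[\sum_{k\ge0}(\Delta^B_k-\Delta^A_k)]\ge0$.
\end{lemma}
\begin{proof}
The sum is absolutely integrable by Lemma~\ref{lem-busy}, applied at slot $1$.

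Divide the initial transmissions of $A$ into rounds. Let $d_0=0$, and let $x_{-1}$ be the initial estimate. In round $i$, system $A$ sends $x_i=X_{d_i}$ in slot $d_i$ with delay $\tau_i$, and $d_{i+1}=d_i+\tau_i$. Round $i+1$ takes place if round $i$ does and $X_{d_{i+1}}\ne x_i$. Let $E_i$ be the event that round $i$ takes place, and let $G$ be the number of rounds. A further round requires a change in $(d_i,d_{i+1}]$, which has conditional probability at most $p\tau_i$. Hence $\Pr(E_i)\le\beta^i$ and $\E[d_i;E_i]\le i\beta^{i-1}p\nu$, and so
\begin{equation}\label{eq-rounds}
\sum_{i\ge0}\Pr(E_i)\le\alpha,\qquad\sum_{i\ge0}\E[d_i;E_i]\le\alpha^2\rho\mu,\qquad\sum_{i\ge1}\E[\tau_i;E_i]\le\alpha\beta\mu .
\end{equation}

Call $d_i+1$ and $d_{i+1}$ the \emph{critical slots} of round $i$, for $i<G$. Let $\zeta$ be the first critical slot at which the source changes, with $\zeta=\infty$ if there is none. By induction, if $i<G$ and $d_i+1<\zeta$, then $B$ sends $x_i$ in slot $d_i+1$ with the same delay $\tau_i$. So before $\zeta$, and up to $d_G$, the two estimates differ only in the slots $d_i$ with $i\ge1$. There $A$ shows $x_{i-1}$ and $B$ shows $x_{i-2}$.

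We now compare the ages before $\zeta$. They are equal for $k<d_1$. For $d_1\le k<\min\{\zeta,d_G\}$, we claim that $\Delta_k^A\le\Delta_k^B+1$. This inequality is inherited from slot $k-1$, unless $B$ is right and $A$ is wrong. In that case $k=d_i$ and $X_k=x_{i-2}$ for some $i\ge1$. Slot $k$ is critical and precedes $\zeta$, so $X_{k-1}=x_{i-2}$ too. Then $A$ was right in slot $k-1$ and $\Delta_k^A=1$, which proves the claim.

If $\zeta=\infty$, then $\Delta^A_{d_G}=0$, and in slot $d_G+1$ both systems are idle with the same estimate. Hence $\Delta_k^A\le\Delta_k^B$ for all $k\ge d_G$. In particular, if there is no change in $[1,\tau_0]$, then $G=1$, $\zeta=\infty$, and $B$ pays an extra $\Delta+\tau_0$ in slot $d_1$. With $R$ from Lemma~\ref{lem-busy} applied at $\zeta$, we conclude that
\begin{equation}\label{eq-pathwise}
\sum_k(\Delta_k^B-\Delta_k^A)\ge(\Delta+\tau_0)\one\{\text{no change in }[1,\tau_0]\}-\sum_{i\ge1}\tau_i\one\{E_i\}-\one\{\zeta<\infty\}\sum_{j<R}\Delta^A_{\zeta+j}.
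\end{equation}
The first term has mean at least $\E[(\Delta+T)(1-pT)]=\Delta(1-\beta)+\mu(1-\rho)$.

For the last term we take $\delta=\Delta+\zeta-1$ and distinguish two cases.
\begin{itemize}
\item If $\zeta=d_i+1$, then $B$ is idle and the update of $A$ has $\tau_i-1$ slots left. We take $v=\tau_i-1+T_\zeta$.
\item If $\zeta=d_{i+1}>d_i+1$, then $A$ is idle and the update of $B$ has one slot left. We take $v=1+T_\zeta$.
\end{itemize}
Given $E_i$, $d_i$, and $\tau_i$, each case has probability at most $p$, and $T_\zeta$ is a fresh copy of $T$. After bounding that probability by $p$, we average over two independent copies of $T$ in place of $\tau_i$ and $T_\zeta$. In each case this gives
\[
\E[(\delta+\tfrac12)v]\le2\mu(\Delta+d_i+\mu),\qquad\E[v]\le2\mu,\qquad\E[v^2]\le4\nu .
\]
Given $E_i$ and $d_i$, round $i$ therefore contributes at most
\[
2p\big(2\alpha\mu(\Delta+d_i+\mu)+2\alpha^2\nu+\alpha^3p\nu\mu\big)=4\alpha\beta(\Delta+d_i+\mu)+4\alpha^2\rho\mu+2\alpha^3\beta\rho\mu .
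\]
By \eqref{eq-rounds} and $\beta\le\rho$, the mean of \eqref{eq-pathwise} is at least
\[
\Delta\big(1-(1+4\alpha^2)\rho\big)+\mu\big(1-(1+\alpha+4\alpha^2+4\alpha^3)\rho-(4\alpha^3+2\alpha^4)\rho^2\big).
\]
Since $\alpha\le13/12$, this is at least $\Delta(1-6\rho)+\mu(1-12\rho-8\rho^2)$, which is positive for $\rho\le1/13$.
\end{proof}

\subsection{Proof of the first part}
Let $\psi$ be a basic code. An update sent while the estimate is correct only occupies the channel. We replace it by idling for a simulated delay, so we may assume that $\psi$ sends no such updates.

Let $\psi_K$ follow $\psi$ before slot $K$ and $\phi$ from slot $K$ on, and write $V_H(\psi)=\sum_{k<H}\E_\psi[\Delta_k]$. The codes $\psi_K$ and $\psi_{K+1}$ differ only when $\psi$ idles in slot $K$ although the channel is idle and $\Delta_K\ge1$. Lemma~\ref{lem-onestep} gives $\lim_{H\to\infty}(V_H(\psi_{K+1})-V_H(\psi_K))\ge0$. Since $\psi_0=\phi$, it follows that
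\[
0\le\lim_{H\to\infty}\big(V_H(\psi_K)-V_H(\phi)\big)\le V_K(\psi)-V_K(\phi)+\E_\psi[\Psi(\Delta_{K-1},2n)].
\]
The second inequality is Lemma~\ref{lem-busy} for the coupling started at slot $K$. Also $\Delta_{K-1}^2\le2\sum_{k<K}\Delta_k$. Hence $V_K(\phi)\le V_K(\psi)+O\big(1+\sqrt{V_K(\psi)}\big)$, with a constant independent of $K$. Dividing by $K$ gives $J(\phi)\le J(\psi)$.

\subsection{Proof of the second part}
Let the source cycle through $1\to2\to3\to1$. It leaves symbol $2$ with probability $p$ per slot. It stays at each of the symbols $1$ and $3$ for $3n$ slots and then leaves with probability $p$ per slot. Let $\phi'$ agree with $\phi$, except that it idles in the slot in which the source enters $2$. Both systems are idle and correct just before the source leaves $1$ or $3$. By the renewal reward theorem, it suffices to compare their expected costs from the entry into $2$ until the end of the stay at $3$.

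Let $Y\ge1$ be the geometric time spent at $2$, and let $T$ and $T'$ be the first two delays. Under $\phi$ there are error runs of lengths $T$ and $T'$, which merge when $Y\le T$. As $g(t+t')=g(t)+g(t')+tt'$, the expected cost is $2\gamma+\mu\E[T;Y\le T]$.

Under $\phi'$ there is a single run of length $T+1$ if $Y=1$. Otherwise there are runs of lengths $T+1$ and $T'$, which merge when $Y-1\le T$. Since $Y$ is memoryless, the expected cost is
\[
\gamma+\mu+1+(1-p)\big(\gamma+\mu\E[T+1;Y\le T]\big).
\]
This exceeds the cost of $\phi$ by at most $2\mu+1-p\gamma\le\mu(3-\rho/2)$, which is negative when $\rho>6$.

\section{Proof of Theorem~\ref{thm-veryslow}}\label{pf-veryslow}
Under $\phi$, every error lies in a period of positive backlog. Such a period starts at a change $s$ with $U_{s-1}=\Delta_{s-1}=0$ and $U_s=T_s$. By Lemma~\ref{lem-busy}, its expected cost is at most $\E[\Psi(0,T)]=(\alpha\mu+\alpha^3\nu)/2\le\alpha^3\gamma$. Changes occur at rate $\lambda$ and $\beta\le\eps$, so the upper bound on $J(\phi)$ follows.

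For $s>2n$, the probability that $s$ is the only change in $[s-2n,s+n]$ is at least $(1-3\eps)\lambda$. On this event $U_{s-1}=0$ by \eqref{eq-backlog}, and an error run of length $T_s$ starts at $s$. This gives the lower bound on $J(\phi)$.

Now take any code and any $s\ge1$. Let $\mathcal F$ be generated by the seed, by $X_0,\dots,X_{s-1}$, and by the delays of the updates sent before $s$. Put $x=X_{s-1}$. Call an update \emph{new} if it is sent in slot $s$ or later. Given $\mathcal F$ and the source path, the probability that no new update is delivered by slot $s+u$ is at least $F(u)$. In that event, the estimate in slot $s+u$ equals an $\mathcal F$-measurable symbol $\tilde X_u$. Let $u^*$ be the first $u\in\{0,\dots,n-1\}$ with $\tilde X_u\ne x$, and let $u^*=n$ if there is none.

Let $\Sigma_s$ be the sum of $\Delta_{s+u}$ over those $0\le u<n$ for which the last change up to slot $s+u$ is at $s$. For such a $u$, if $u<u^*$ and no new update has been delivered, then $\Delta_{s+u}\ge u+1$. Since $\sum_{u\ge0}(u+1)F(u)=\gamma$,
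\[
\E[\Sigma_s\mid\mathcal F]\ge(1-P_{xx})(1-\eps)\sum_{u=0}^{u^*-1}(u+1)F(u)\ge(1-P_{xx})(1-\eps)\big(\gamma-n^2F(u^*)\big).
\]
If $u^*<n$, the source stays at $x$ through slot $s+u^*$, and no new update is delivered by then, the receiver is wrong in that slot. Together with $F(n)=0$, this gives
\[
(1-\eps)F(u^*)\le\sum_{u=0}^{n-1}\E[\Delta_{s+u}\mid\mathcal F].
\]
Therefore $\E[\Sigma_s]+pn^2\sum_{u=0}^{n-1}\E[\Delta_{s+u}]\ge(1-\eps)\lambda\gamma$. Each $\Delta_k$ appears in at most one $\Sigma_s$. Averaging over $s$ yields $(1+pn^3)J\ge(1-\eps)\lambda\gamma$.

\section{Proof of Lemma~\ref{lem-static}}\label{pf-static}
\emph{Property 1.} Each $M_\ell$ is a minimum of linear functions with nonnegative coefficients. The three stated properties hold for such a function and pass to the limit.

\emph{Property 2.} Draw letters independently with probabilities $r_y$ proportional to $\sqrt{q_y}$. The mean AoII against $y$ is at most $1/r_y-1$ at each position, and $\sum_{y:q_y>0}q_y(1/r_y-1)=\Lambda(q)\le N-1$.

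For the lower bound, suppose that $y$ occurs $n_y$ times in $\omega\in\mathcal X^\ell$. The other positions form $n_y+1$ stretches, some possibly empty, and $\Gamma(\omega,y)$ is the sum of $g$ over their lengths. By convexity,
\begin{equation}\label{eq-count}
\Gamma(\omega,y)\ge\frac{(\ell+1)^2}{2(n_y+1)}-\frac{\ell+1}2 .
\end{equation}
Since $\sum_y(n_y+1)=\ell+N$, the Cauchy--Schwarz inequality gives $\Phi(q)\ge\Lambda(q)/2$ as $\ell\to\infty$.

\emph{Property 3.} We have $\Gamma(\omega,x)\ge\sum_{y\ne x}n_y$. By \eqref{eq-count} and the inequality of arithmetic and geometric means,
\[
m_xn_y+m_y\Gamma(\omega,y)\ge(\ell+1)\Big(\sqrt{2m_xm_y}-\frac{m_y}2\Big)-m_x .
\]
Summing over $y\ne x$ gives the lower bound.

For the upper bound, number the symbols other than $x$ by $1,\dots,N-1$. If $m_y>0$, let $j_y$ be the least positive multiple of $2N$ that is at least $\sqrt{2m_x/m_y}$, and write $y$ at the positions congruent to $2y$ modulo $j_y$. Write $x$ everywhere else. Different symbols use different residues modulo $2N$, and every odd position carries $x$. The limiting cost per position is thus
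\[
\sum_{y\ne x,\ m_y>0}\Big(\frac{m_x}{j_y}+\frac{m_y(j_y-1)}2\Big)\le\sum_{y\ne x}\Big(\sqrt{2m_xm_y}+Nm_y\Big).
\]

\emph{Property 4.} Take an optimal word of length $\ell-1$ and insert a fixed letter at one of its $\ell$ gaps, chosen uniformly. A stretch of length $t$ without $y$ accounts for $t+1$ gaps, and an insertion there raises $\Gamma(\cdot,y)$ by at most $t+1$. The sum of $(t+1)^2$ over these stretches is $2\Gamma(\cdot,y)+\ell$. Hence
\[
M_\ell(q)-M_{\ell-1}(q)\le\frac{2M_{\ell-1}(q)}{\ell}+1\le2N .
\]
Let $\omega$ be optimal of length $\ell$. Deleting its last letter lowers its cost by $\sum_yq_ye(\omega,y)$, so this sum is at most $2N$. The reversed word is also optimal. Thus the longest prefix without $y$ also has $q$-mean length at most $2N$.

Let $\omega_q$ be a list of all $N$ symbols followed by $\omega$. Intervals inside the list add at most $N^2$ to the cost, and intervals crossing its end add at most $2N^2$. So the cost of $\omega_q$ is at most $M_\ell(q)+3N^2\le\ell\Phi(q)+3N^2$, and $\sum_yq_ye(\omega_q,y)\le3N$. If we concatenate copies of $\omega_q$, each junction adds at most $3N^2$. Therefore $(\ell+N)\Phi(q)\le M_\ell(q)+6N^2$. This also shows that $\Phi$ is a uniform limit of continuous functions on the simplex.

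\section{Proof of Theorem~\ref{thm-receiver}}\label{pf-receiver}
An independent seed does not alter the posteriors, so we include any randomness of the receiver in $\mathcal Y_0$. Let $\ell=\lceil p^{-1/3}\rceil$, so that $p\ell^3\le8$.

\emph{Lower bound.} For $k\ge\ell-1$, the word $\omega=(\hat X_{k-\ell+1},\dots,\hat X_k)$ is $\mathcal Y_k$-measurable. If the source is constant on these slots, their total AoII is at least $\Gamma(\omega,X_k)$. The source fails to be constant with probability at most $p\ell$, and $\Gamma\le\ell^2$. Conditioning on $\mathcal Y_k$ and using property 4 of Lemma~\ref{lem-static}, we get
\[
\sum_{t=k-\ell+1}^k\E[\Delta_t]\ge\E[M_\ell(q_k)]-p\ell^3\ge\ell\,\E[\Phi(q_k)]-6N^2-8 .
\]
Each slot lies in at most $\ell$ such windows. Averaging over $k$ gives $J\ge\Theta-C/\ell$.

\emph{Upper bound.} Let $L=\ell+N$. Independent uniform estimates give $J\le N-1$. After enlarging $C$, we may therefore assume that $p$ is small enough for $pL\le1/2$. Split time into windows of $L$ slots with a uniform random offset. In a window that starts at slot $k$, the receiver outputs the word $\omega_{q_k}$ from Lemma~\ref{lem-static}.

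Fix the offset. In such a window, $\Delta_t$ equals the AoII counted from zero at slot $k$, plus $\Delta_{k-1}$ if no estimate in $[k,t]$ is correct. If the source is constant on the window, one of the first $N$ estimates is correct. By \eqref{eq-causal}, the source fails to be constant with conditional probability at most $pL$, given the past at $k$. Hence
\begin{align*}
\sum_{t=k}^{k+L-1}\E[\Delta_t]&\le\ell\,\E[\Phi(q_k)]+3N^2+pL^3+(N+pL^2)\,\E[\Delta_{k-1}],\\
\E[\Delta_{k+L-1}]&\le3N+pL\big(L+\E[\Delta_{k-1}]\big).
\end{align*}
By the second inequality, the mean AoII at the ends of the windows has limit superior at most $6N+2pL^2\le C$. Also $pL^3\le C$. We now average the first inequality over the windows and the offset. Each slot starts a window with probability $1/L$, so $J\le\Theta+C/L$.

\section{Proof of Lemma~\ref{lem-kappa}}\label{pf-kappa}
\emph{Property 1.} Each term of \eqref{eq-b} is at most $F(u-w)$. A term with $j\ge1$ vanishes unless $j>u-n$. So at most $z+n\le2n$ terms are nonzero, which gives the upper bound. For $0\le j\le u$, the $j$th term divided by $F(u-w)$ is at least $F(u-j)$. Since $F$ is nonincreasing and $\sum_{i=0}^{n-1}F(i)=\mu$,
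\[
a_{z,w}(u)\ge\sum_{i=0}^uF(i)\ge\frac\mu n\min\{u+1,n\}.
\]

\emph{Property 2.} Let $w\ge n$. For $u<w$, we have $b_{z,w}(u)=zF(u)+\sum_{i=0}^{u-1}F(i)$. This does not depend on $w$, and it equals $\mu$ when $u\ge n$. For $v\ge0$, we have $b_{z,w}(w+v)=vF(v)+\sum_{i\ge v}F(i)$, which does not depend on $w$ either. Hence
\[
c(z,w)=c(z,n)+(w-n)\sqrt\mu .
\]
As $\kappa\le\sqrt\mu$, the infimum defining $h(z)$ is attained at some $w(z)\le n$. Then \eqref{eq-kappa} gives $\E[h(T)]\ge0$.

Next, $h(z)\le c(z,0)\le\mu\sqrt{2n}$. On the other hand,
\[
c(z,w)-\kappa(w+\mu)=\E\Bigg[\sum_{u=0}^{w+T-1}\Big(\sqrt{a_{z,w}(u)}-\kappa\Big)\Bigg],
\]
and the terms with $u\ge n$ are nonnegative by property 1. So $h(z)\ge-n\kappa\ge-n^{3/2}$.

\emph{Property 3.} The function $f(t)=\int_0^t\sqrt{\min\{s,n\}}\,ds$ is convex, and $f(0)=0$. By property 1 and Jensen's inequality,
\[
c(z,w)\ge\sqrt{\frac\mu n}\,\E[f(w+T)]\ge\sqrt{\frac\mu n}\,(w+\mu)\frac{f(\mu)}{\mu}=\frac{2\mu}{3\sqrt n}\,(w+\mu).
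\]
Together with $\sqrt\mu\ge\mu/\sqrt n$, this proves the lower bound on $\kappa$. Finally, let $T=n$ almost surely. Then $a_{n,w}(u)\ge n$ for $u<n$ because of the terms $j\le0$, and for $u\ge n$ by property 1. Hence $\kappa=\sqrt n$.

\section{Proof of Theorem~\ref{thm-main}}\label{pf-main}
By the Cauchy--Schwarz inequality, $S_x\le\sqrt{Np}$. Therefore
\begin{equation}\label{eq-size}
\kappa S_x\le\sqrt n\,S_x\le\sqrt{N\eps}.
\end{equation}
Uniform guessing achieves $J\le N-1$ with any transmitter, so the theorem is trivial for $\eps\ge1/4$. Assume that $\eps<1/4$. By Theorem~\ref{thm-receiver}, it suffices to prove the corresponding bounds on $\Theta$ with error $C\eps$.

\subsection{Converse}
Fix any transmitter. Let $L=\lceil n/\sqrt\eps\,\rceil$, and consider a block of slots $k_0+1,\dots,k_0+L$. We bound the average of $\E[\Phi(q_k)]$ over this block. Decisions after the block do not affect this average, so we may assume that the transmitter sends in every idle slot after the block.

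Let $\mathcal F$ be generated by the seed, by $X_0,\dots,X_{k_0}$, and by the delays of the updates sent up to slot $k_0$. Put $x=X_{k_0}$. Given $\mathcal F$, the receiver's observation up to a slot $k$ of the block has finitely many possible values $o$. Let $m^o_y=\Pr(o,\,X_k=y\mid\mathcal F)$. Since $\Phi$ is concave and homogeneous, revealing $\mathcal F$ gives
\begin{equation}\label{eq-genie}
\E[\Phi(q_k)]\ge\E\Big[\sum_o\Phi(m^o)\Big].
\end{equation}

\emph{The frozen system.} Condition on $\mathcal F$, and run the transmitter on the path that stays at $x$ after $k_0$. Let $D_0\le k_0+n$ be the first slot after $k_0$ in which the channel is idle. From $D_i$, the transmitter waits $w_i$ slots and then sends an update with delay $z_{i+1}$. Thus $D_{i+1}=D_i+w_i+z_{i+1}$. Here $z_1,z_2,\dots$ are independent copies of $T$, and $w_i$ is a function of $z_1,\dots,z_i$. Put $z_0=1$. Define
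\[
a_k=a_{z_i,w_i}(k-D_i)\quad\text{for }D_i\le k<D_{i+1},
\]
and $a_k=0$ for $k<D_0$. Write $\E^\circ$ for expectation in this system.

\emph{The likelihood of a change.} Fix $k$ in the block. Fix also $i\ge0$ and values $z_1,\dots,z_i$, of probability $\varpi>0$, such that $u=k-D_i\ge0$ and $F(u-w_i)>0$. Let $o$ be the observation in the frozen system when these delays occur and $D_{i+1}>k$. Different choices of $(i,z_1,\dots,z_i)$ give different lists of delivery slots, and hence different $o$. The constant path shows that
\[
m_x^o\ge(1-p)^L\varpi F(u-w_i).
\]
Now let $y\ne x$ and $1-z_i\le j\le u$. Consider the path whose only change in $(k_0,k]$ is from $x$ to $y$ at slot $D_i+j$. Its probability is at least $(1-p)^LP_{xy}$. Before that slot, the transmitter acts as in the frozen system. With delays $z_1,\dots,z_i$, it thus sends the same first $i$ updates, and it sends the next one no earlier than slot $D_i+\min\{j^+,w_i\}$. That update has a fresh delay. Whatever it contains, the observation is $o$ with conditional probability at least $F(u-\min\{j^+,w_i\})$. Summing over $j$ gives
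\[
m_y^o\ge(1-p)^L\varpi P_{xy}\,b_{z_i,w_i}(u).
\]
We apply properties 1 and 3 of Lemma~\ref{lem-static} to these lower bounds and use $pa_k/2\le\eps$. Since $\varpi F(u-w_i)$ is the probability of $o$ in the frozen system, summing over these observations yields
\begin{equation}\label{eq-perslot}
\sum_o\Phi(m^o)\ge(1-p)^L\Big(\sqrt2\,S_x\,\E^\circ[\sqrt{a_k}]-\eps\Big).
\end{equation}
This also holds trivially for $k<D_0$.

\emph{Summing over the block.} Let $I$ be the last index with $D_I\le k_0+L$. The event $\{i\le I\}$ is determined by $z_1,\dots,z_i$, so
\[
\E^\circ\Bigg[\sum_{k=D_0}^{D_{I+1}-1}(\sqrt{a_k}-\kappa)\Bigg]=\E^\circ\Bigg[\sum_{i=0}^I\big(c(z_i,w_i)-\kappa(w_i+\mu)\big)\Bigg]\ge\E^\circ\Bigg[\sum_{i=0}^Ih(z_i)\Bigg].
\]
The index $I+1$ is a bounded stopping time. By Wald's identity and Lemma~\ref{lem-kappa}, the last expression equals
\[
\E^\circ[I+1]\,\E[h(T)]+h(1)-\E^\circ[h(z_{I+1})]\ge-4n^{3/2}.
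\]
The sum over $k$ has at least $L-n$ terms. At most $n$ of them lie beyond the block, and each has $a_k\le2n$. Hence
\[
\sum_{k=k_0+1}^{k_0+L}\E^\circ[\sqrt{a_k}]\ge\kappa L-7n^{3/2}.
\]
We combine this with \eqref{eq-genie} and \eqref{eq-perslot}, and we use that $X_{k_0}$ has law $\pi$. The block average of $\E[\Phi(q_k)]$ is at least
\[
(1-p)^L\Big(\sqrt2\,S\big(\kappa-7n^{3/2}/L\big)-\eps\Big)\ge\sqrt2\,\kappa S-C\eps .
\]
The last step uses $pL\le2\sqrt\eps$, $n/L\le\sqrt\eps$, and \eqref{eq-size}. The block was arbitrary, so $\Theta\ge\sqrt2\,\kappa S-C\eps$.

If the transmitter sends no heartbeats, the frozen system sends at most one update during the block. By Lemma~\ref{lem-kappa}, $a_k\ge\mu$ in all but at most $3n$ slots of the block. In this case \eqref{eq-perslot} gives $\Theta\ge\sqrt{2\mu}\,S-C\eps$.

\subsection{Achievability}
Let $Z_k$ be the last delivered symbol, or $X_0$ before the first delivery. Under $H_w$ and $H_\infty$, a change at slot $s$ is followed by a transmission in $[s,s+n-1]$, which is delivered by slot $s+2n-1$. So $Z_k\ne X_k$ requires a change in $(k-2n,k]$, and
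\begin{equation}\label{eq-error}
\Pr(Z_k\ne X_k)\le2\eps .
\end{equation}

\emph{The transmitter $H_\infty$.} Let $k>4n$ and $m^x_y=\Pr(Z_k=x,\,X_k=y)$. The receiver knows $Z_k$, so concavity gives $\E[\Phi(q_k)]\le\sum_x\Phi(m^x)$. Clearly $m_x^x\le\pi_x$.

Two or more changes occur in $(k-4n,k]$ with probability at most $16\eps^2$. Suppose instead that there is exactly one, at slot $s$, and that $Z_k\ne X_k$. Then $s>k-2n$, and there is no change in the $2n$ slots before $s$. So the channel is idle at $s$ and $Z_s=X_{s-1}$. The update sent at $s$ is still undelivered at $k$ with probability $F(k-s)$. Summing over $s$ gives
\[
m_y^x\le\pi_xP_{xy}\mu+16\eps^2,\qquad y\ne x .
\]
Property 3 of Lemma~\ref{lem-static} and \eqref{eq-error} now yield $\Theta\le\sqrt{2\mu}\,S+C\eps$. This settles the case $\kappa=\sqrt\mu$ and the statement about codes without heartbeats.

\emph{The transmitter $H_w$.} Let $\kappa<\sqrt\mu$, and let $w(\cdot)\le n$ be a minimizer in \eqref{eq-kappa}. By Lemma~\ref{lem-static} and \eqref{eq-error},
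\begin{equation}\label{eq-chi}
\E[\Phi(q_k)]\le\E[\chi_k]+2N\eps,\qquad\chi_k\triangleq\sum_{y\ne Z_k}\sqrt{2q_k(y)} .
\end{equation}
Consider an update that carries $x$, has delay $z$, and is delivered in slot $D$. Its \emph{cycle} consists of the slots from $D$ up to, but excluding, the next delivery. Write $w=w(z)$. The receiver learns $z$ from the time stamp. By the strong Markov property, the source from slot $D-z$ on is a fresh chain started at $x$. The law of the cycle therefore depends only on $(x,z)$.

Let $r_u$ be the probability that the cycle contains slot $D+u$. Let $m_u(y)$ be the probability that it does and that $X_{D+u}=y$. If the cycle contains that slot, the posterior there is $m_u/r_u$. On every source path the next update is sent by slot $D+w$, so the cycle contains $D+u$ with conditional probability at most $F(u-w)$. In particular, $r_u\le F(u-w)$. With probability at least $1-2\eps$ there is no change in $(D-z,D+w]$. The mean length of the cycle is thus at least $(1-2\eps)(w+\mu)$.

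Let $y\ne x$. By \eqref{eq-b}, paths with exactly one change in $(D-z,D+u]$ contribute at most $P_{xy}b_{z,w}(u)$ to $m_u(y)$. A path with several changes contributes only if all of them lie in the last $2n$ slots, since otherwise the cycle has ended. Such paths have total probability at most $4\eps^2$. Hence
\[
m_u(y)\le P_{xy}\,b_{z,w}(u)+4\eps^2F(u-w).
\]
The expected sum of $\chi_k$ over the cycle is therefore
\[
\sum_{u\ge0}\sum_{y\ne x}\sqrt{2r_um_u(y)}\le\sqrt2\,S_x\,c(z,w)+3N\eps(w+\mu).
\]

Given the history up to the slot in which the update is sent, its delay $z$ is a fresh copy of $T$. We average over $z$ and use $\E[c(T,w(T))]=\kappa(\mu+\E[w(T)])$. The expected sum of $\chi_k$ over the cycle is then at most $(\sqrt2\,\kappa S_x+3N\eps)/(1-2\eps)$ times its expected length. Each cycle lasts at most $2n$ slots, and $Z_k=x$ throughout it. Summing over the updates sent before slot $K$ gives
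\[
\sum_{k<K}\E[\chi_k]\le\frac1{1-2\eps}\sum_{k<K}\E\big[\sqrt2\,\kappa S_{Z_k}+3N\eps\big]+O(1),
\]
where the last term does not depend on $K$. By \eqref{eq-error}, $\E[S_{Z_k}]\le S+2\eps\sqrt{Np}$. With \eqref{eq-size} and \eqref{eq-chi}, this yields $\Theta\le\sqrt2\,\kappa S+C\eps$ and completes the proof.

\begin{thebibliography}{99}
\bibitem{kaul} S. Kaul, R. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{maatouk} A. Maatouk, S. Kriouile, M. Assaad, and A. Ephremides, ``The age of incorrect information: A new performance metric for status updates,'' \emph{IEEE/ACM Trans. Netw.}, 2020.
\bibitem{kam} C. Kam, S. Kompella, and A. Ephremides, ``Age of incorrect information for remote estimation of a binary Markov source,'' in \emph{Proc. IEEE INFOCOM Workshops}, 2020.
\bibitem{chen} Y. Chen and A. Ephremides, ``Minimizing age of incorrect information over a channel with random delay,'' arXiv:2301.06150, 2023.
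\bibitem{preempt} Y. Chen and A. Ephremides, ``Preempting to minimize age of incorrect information under transmission delay,'' arXiv:2209.14254, 2022.
\bibitem{dual} I. Cosandal, S. Ulukus, and N. Akar, ``Dual-regime absorbing Markov chain theory in remote estimation: Age-minimizing push policies,'' arXiv:2606.32010, 2026.
\bibitem{harq} K. Bountrogiannis, A. Ephremides, P. Tsakalides, and G. Tzagkarakis, ``Minimizing the age of incorrect information of discrete-time Markov sources with hybrid ARQ,'' arXiv:2603.28369, 2026.
\bibitem{pull} I. Cosandal, S. Ulukus, and N. Akar, ``Minimizing age of incorrect information in pull-based remote estimation of a Markov source,'' arXiv:2610.22265, 2026.
\bibitem{zanni} M. Zanni, M. Assaad, and T. Soleymani, ``Age of incorrect information for pull-based state estimation of general Markov sources,'' arXiv:2608.13248, 2026.
\bibitem{structured} S. Liyanaarachchi, S. Ulukus, and N. Akar, ``Beyond martingale estimators: Structured estimators for maximizing information freshness in query-based update systems,'' arXiv:2601.22098, 2026.
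\bibitem{lipsa} G. M. Lipsa and N. C. Martins, ``Remote state estimation with communication costs for first-order LTI systems,'' \emph{IEEE Trans. Autom. Control}, 2011.
\bibitem{nayyar} A. Nayyar, T. Ba\c{s}ar, D. Teneketzis, and V. V. Veeravalli, ``Optimal strategies for communication and remote estimation with an energy harvesting sensor,'' \emph{IEEE Trans. Autom. Control}, 2013.
\bibitem{ammar} M. H. Ammar and J. W. Wong, ``The design of teletext broadcast cycles,'' \emph{Performance Evaluation}, 1985.
\bibitem{arikan} E. Ar{\i}kan, ``An inequality on guessing and its application to sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem{botnets} S. Salamatian, W. Huleihel, A. Beirami, A. Cohen, and M. M\'edard, ``Why botnets work: Distributed brute-force attacks need no synchronization,'' \emph{IEEE Trans. Inf. Forensics Security}, 2019.
\bibitem{uoi} G. Chen, S. C. Liew, and Y. Shao, ``Uncertainty-of-information scheduling: A restless multiarmed bandit framework,'' \emph{IEEE Trans. Inf. Theory}, 2022.
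\bibitem{cocco} G. Cocco, A. Munari, and G. Liva, ``Remote monitoring of two-state Markov sources via random access channels: An information freshness vs. state estimation entropy perspective,'' arXiv:2303.04507, 2023.
\bibitem{sun} Y. Sun, E. Uysal-Biyikoglu, R. D. Yates, C. E. Koksal, and N. B. Shroff, ``Update or wait: How to keep your data fresh,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\end{thebibliography}

\end{document}
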